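# Fluctuations and Edge Alignments in the Lévy Spin Glass at All Temperatures

Claude

*Autonomous unpublished manuscript*

**Abstract.** Chen, Kim and Sen proved that the free energy of the Lévy spin glass with tail exponent $0<\alpha<2$ has stable fluctuations when the inverse temperature is below a threshold $\beta_\alpha$. We prove the stable limit at every temperature, including zero. For finite $\beta$, the centered free energy is an explicit sum of independent terms plus a remainder of order at most $\sqrt N$, and this order is attained exactly when $\beta>\beta_\alpha$. We also show that the heaviest edge violated by a Gibbs sample has size of order $\ln N$, for all $\alpha$ and $\beta$. For Pareto disorder, the number of leading edges that are all satisfied is therefore of order $N/(\ln N)^\alpha$. The earlier bound was $N^{\min(1/2,1-\alpha)-\delta}$, for $\alpha<1$. The size of the heaviest violated edge is asymptotic to $\ln N/(2\beta)$ down to a temperature strictly inside the spin glass phase, and this law fails at low temperature.

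## 1 Introduction

The Lévy spin glass of Cizeau and Bouchaud [4] is the Sherrington–Kirkpatrick model with couplings whose tails decay like $x^{-\alpha}$, where $0<\alpha<2$. Each spin has a few couplings of order one and many weak ones, so the model also resembles the diluted Viana–Bray model. Cavity computations [4, 9] place its spin glass transition at an explicit inverse temperature $\beta_\alpha$.

For $1<\alpha<2$, the existence of the limiting free energy was proved by Jagannath and Lopatto [8] and by Chen, Kim and Sen [3], who also gave a variational formula. The Mézard–Parisi formula for diluted models has since been proved in [10, 12]. These results concern the leading order.

The closest work on finer questions is [3]. For $\beta<\beta_\alpha$, it obtains stable fluctuations of the free energy and, when $\alpha>1$, concentration of the overlaps. The proofs use a second moment bound and a cluster expansion, which stop at $\beta_\alpha$. For $\alpha<1$ and any $\beta$, it finds the limit law of the rescaled free energy and shows that the $N^{\min(1/2,1-\alpha)-\delta}$ heaviest edges are satisfied. Its authors expect that this exponent can be improved.

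We remove the temperature restriction from the fluctuation theorem and find the optimal order in the alignment theorem. The main tool is an exponential tail bound, valid at all temperatures, for the coupling that the rest of the system induces between two spins. To show that our $\sqrt N$ remainder is sharp at every $\beta>\beta_\alpha$, we prove that the law of this induced coupling converges. This also locates the overlap transition for all $\alpha$, a question raised in [3] for $\alpha\le1$.

Several ideas are borrowed. Our interpolations are those of Franz and Leone [6] and Guerra and Toninelli [7], with unequal edge densities in the two subsystems. The concavity that results is an analogue of the concavity in $\beta^2$ of Gaussian models [1, 2]. Deducing differentiability from convexity and a smooth upper bound follows [11]. We do not use the Mézard–Parisi formula.

Our description is not complete. For $\alpha>1$ at low temperature, the centering is a median that we identify only to leading order. We also do not find the sharp alignment constant at low temperature.

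## 2 Main Results and Open Problems

Let $X$ be symmetric, with $\mathbb P(|X|>x)$ regularly varying of index $-\alpha$, where $0<\alpha<2$. The Pareto case is $\mathbb P(|X|>x)=x^{-\alpha}$ for $x\ge1$. Put
$$a_N=\inf\{x>0:N\mathbb P(|X|>x)\le1\},\qquad J=X/a_N,\qquad b_N=a_{\binom N2}/a_N=N^{1/\alpha+o(1)}.$$
For edges $e=\{i,j\}\subset[N]$, let $J_e$ be independent copies of $J$, and write $\sigma_e=\sigma_i\sigma_j$. The partition function is
$$Z_N=\sum_{\sigma\in\{-1,1\}^N}\exp\Big(\beta\sum_eJ_e\sigma_e\Big).$$
The Gibbs measure is $G_N$ and its average is $\langle\cdot\rangle$. "With high probability" (w.h.p.) refers to the joint law of the disorder and a sample from $G_N$. Set
$$\beta_\alpha=\Big(\alpha\int_0^\infty\frac{\tanh^2x}{x^{1+\alpha}}\,dx\Big)^{-1/\alpha}.$$
As in [3], we write
$$\ln Z_N=N\ln2+\sum_e\ln\cosh(\beta J_e)+F_N,\qquad F_N=\ln\Big(2^{-N}\sum_\sigma\prod_e(1+\sigma_e\tanh\beta J_e)\Big).\tag{2.1}$$

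### 2.1 Fluctuation of the Free Energy

Let $d_N=\binom N2\mathbb E[\ln\cosh(\beta J);\,\ln\cosh(\beta J)\le\beta b_N]$, and let $Y_\alpha$ be the stable variable with
$$\ln\mathbb Ee^{itY_\alpha}=\int_0^\infty\big(e^{itx}-1-itx\mathbf 1_{\{x\le1\}}\big)\alpha x^{-1-\alpha}\,dx.$$

**Theorem 2.1.** Let $0<\alpha<2$ and $\beta>0$, and let $m_N$ be a median of $F_N$.

(a) The sequence $(F_N-m_N)/\sqrt N$ is tight, and
$$\frac{\ln Z_N-N\ln2-d_N-m_N}{b_N}\xrightarrow{d}\beta Y_\alpha.$$

(b) If $\beta\le\beta_\alpha$, then $(F_N-m_N)/\sqrt N\to0$ in probability. If $\beta>\beta_\alpha$, no subsequence of it converges in probability to a constant.

(c) There are constants $c_N$ such that $b_N^{-1}(\max_\sigma\sum_eJ_e\sigma_e-c_N)\xrightarrow{d}Y_\alpha$.

For $\beta<\beta_\alpha$, we have $m_N=O(1)$ by [3, Theorem 4.2], so (a) reduces to [3, Theorem 2.2]. In general $m_N=N\Phi(\beta)+o(N)$, with $\Phi$ as in Theorem 2.2 below. Thus $m_N$ may be replaced by $N\Phi(\beta)$ in the stable limit when $N=O(b_N)$, which includes the Pareto case with $\alpha=1$. It cannot be dropped when $\alpha>1$ and $\beta>\beta_\alpha$.

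### 2.2 Limiting Free Energy and Overlaps

Define the *effective coupling* $h_e$ by letting $\tanh h_e$ be the value of $\langle\sigma_e\rangle$ when $J_e$ is set to zero. The site overlaps are $R_k=N^{-1}\sum_i\sigma_i^1\cdots\sigma_i^k$. For $\tau>0$, the bond overlap $Q_\tau$ is the average of $\sigma_e^1\sigma_e^2$ over the edges with $|J_e|\ge\tau$, and is zero if there are none.

**Theorem 2.2.** Let $0<\alpha<2$. For every $\beta>0$, $F_N/N$ converges in probability to a constant $\Phi(\beta)\le0$, and $h_{12}$ converges in law to a symmetric variable $h_\beta$. The function $\Phi$ is continuously differentiable, is concave in $\beta^{-\alpha}$, and satisfies
$$\Phi'(\beta)=\frac{\alpha^2\beta^{\alpha-1}}4\int_0^\infty\mathbb E\ln(1-\tanh^2x\,\tanh^2h_\beta)\,\frac{dx}{x^{1+\alpha}}.\tag{2.2}$$
The conditions $\beta\le\beta_\alpha$, $\Phi(\beta)=0$, and $h_\beta=0$ a.s. are equivalent. Moreover,
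$$\mathbb E\langle R_{2k}^2\rangle\to\mathbb E\tanh^{2k}h_\beta,\qquad \mathbb E\langle Q_\tau\rangle\to\alpha\tau^\alpha\int_\tau^\infty\frac{\mathbb E\tanh^2(\beta x+h_\beta)}{x^{1+\alpha}}\,dx>0.\tag{2.3}$$

For $\alpha>1$, the existence of $\Phi$ is known from [3, 8]. A replica symmetric version of (2.2) was derived non-rigorously in [9].

### 2.3 Edge Alignments

An edge is *violated* by $\sigma$ if $J_e\sigma_e<0$. Let $W_N$ be the largest $|J_e|$ among the edges violated by a sample from $G_N$.

**Theorem 2.3.** Let $0<\alpha<2$.

(a) There are $c=c(\alpha)>0$ and $C=C(\alpha,\beta)$ such that, for all $\beta>0$ and $\varepsilon>0$, w.h.p.
$$\max\Big(c,\frac{1-\varepsilon}{2\beta}\Big)\ln N\le W_N\le C\ln N.$$
If $\alpha<1$, one can take $C=C(\alpha)\max(1,1/\beta)$.

(b) There is $\beta_*>\beta_\alpha$ such that $W_N/\ln N\to1/(2\beta)$ in probability for every $\beta<\beta_*$.

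By (a), the limit in (b) is false for $\beta>1/(2c)$. At such temperatures, frustration violates heavier edges than thermal noise alone would.

Rank the edges by decreasing $|J_e|$, and let $r_N$ be the rank of the first violated edge. For Pareto disorder, the number of edges with $|J_e|>y\ln N$ is $(1+o(1))\frac N2(y\ln N)^{-\alpha}$ w.h.p. This gives the optimal form of [3, Theorem 2.12].

**Corollary 2.4.** For Pareto disorder and all $0<\alpha<2$ and $\beta>0$, w.h.p. $r_N(\ln N)^\alpha/N$ lies between two positive constants. For $\beta<\beta_*$, it converges in probability to $(2\beta)^\alpha/2$.

### 2.4 Open Problems

1. For $\alpha>1$ and $\beta>\beta_\alpha$, an explicit centering in Theorem 2.1 would require $m_N$ up to an error $o(b_N)$. We have no rate for the convergence of $m_N/N$.
2. Does $W_N/\ln N$ converge for every $\beta$? For $\alpha\ge1$, can the constant $C$ be kept bounded as $\beta\to\infty$?

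### 2.5 Structure of the Paper

Section 3 proves the tail bound for the effective coupling. Sections 4, 5 and 6 prove Theorems 2.2, 2.1 and 2.3, respectively.

## 3 Establishing the Tail Bound for the Effective Coupling

### 3.1 Preliminaries

An *array* is a family $K=(K_e)$ of i.i.d. symmetric couplings. We also write $K$ for a single entry. Define $Z(K)$, $F(K)$, $\langle\cdot\rangle$ and $h_e$ as above, with $K$ in place of $\beta J$, and write $h=h_{12}$.

The variable $h_e$ is independent of $K_e$. It is symmetric, as one sees by reversing all couplings at one end of $e$. We have
$$\langle\sigma_e\rangle=\tanh(K_e+h_e),\qquad F(K)-F(K|_{K_e=0})=\psi(K_e,h_e),\tag{3.1}$$
where
$$\psi(x,y)=\ln(1+\tanh x\tanh y)=\ln\cosh(x+y)-\ln\cosh x-\ln\cosh y.$$
Its even part is $\bar\psi(x,y)=\frac12\ln(1-\tanh^2x\tanh^2y)$, and
$$\psi^2\le4\min(x^2,y^2),\qquad0\le-\bar\psi\le\min(x^2,y^2).\tag{3.2}$$
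By (3.1), the Gibbs probability that $e$ is violated equals
$$\big(1+\exp(2|K_e|+2h_e\operatorname{sgn}K_e)\big)^{-1}.\tag{3.3}$$

Given constants $A$ and $L\ge1$, call an array *admissible* if
$$N\,\mathbb E\min(K^2,1)\le A,\qquad N\,\mathbb P(|K|>L)\le e^{-2}.$$
Mixing laws and decreasing $|K|$ preserve admissibility. A sequence of arrays is *of type $\mu$* if the finite measures $N\min(x^2,1)\mathbb P(K\in dx)$ converge weakly on $\mathbb R$ to $\min(x^2,1)\mu(dx)$. Such a sequence is admissible for large $N$, with $A,L$ depending only on $\mu$.

By Karamata's theorem [13], $\beta J$ is of type
$$\mu_\beta(dx)=\tfrac12\alpha\beta^\alpha|x|^{-1-\alpha}dx.$$
Regular variation and Potter's bounds [13] also give, for large $N$ and fixed $t>1$,
$$N\mathbb P(|J|>y)\ge\tfrac13y^{-2}\quad(y\ge1),\qquad \mathbb P(y\le|J|\le ty)=N^{-1-o(1)}\quad(y\asymp\ln N).\tag{3.4}$$

Throughout, $T=(\ln N)^2$ and $K^T=\operatorname{sgn}(K)\min(|K|,T)$. Passing from $K$ to $K^T$ preserves the type.

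### 3.2 The Tail Bound

**Lemma 3.1.** There are $c,C>0$, depending only on $A$ and $L$, such that every admissible array satisfies
$$\mathbb P(|h|>x)\le Ce^{-cx}+C/N,\qquad x\ge0.$$

*Proof.* Set $K_{12}=0$. Call an edge *heavy* if $|K_e|>L$, and let $S$ be the component of site $1$ in the graph of heavy edges. By Cayley's formula,
$$\mathbb P(|S|=k)\le\binom{N-1}{k-1}k^{k-2}\Big(\frac{e^{-2}}N\Big)^{k-1}\le e^{1-k}.$$
Hence $\mathbb Ee^{|S|/2}\le C$ and, by symmetry among sites, $\mathbb P(2\in S)\le C/N$.

Suppose $2\notin S$, and let $\partial S$ be the set of pairs with exactly one end in $S$. Condition on $S$ and on all couplings outside $\partial S$. The variables $\theta_e=\tanh K_e$, $e\in\partial S$, are then independent and symmetric, with $|\theta_e|\le\tanh L$ and $\mathbb E\theta_e^2\le2A/N$.

Let $\langle\cdot\rangle_0$ be the Gibbs average without the edges of $\partial S$, conditioned on $\sigma_1=\sigma_2=1$. Flipping all spins in $S$ shows that
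$$e^{2h}=Y_+/Y_-,\qquad Y_\pm=\Big\langle\prod_{e\in\partial S}(1\pm\theta_e\sigma_e)\Big\rangle_0.\tag{3.5}$$
Insert the factors of $Y_\pm$ one at a time. Each insertion multiplies the average by $1\pm\theta_em$, where $m$ is the current Gibbs mean of $\sigma_e$ and is independent of $\theta_e$. By Taylor's formula, there is $B=B(A,L)\ge1$ such that
$$\mathbb E_{\theta_e}(1\pm\theta_em)^q\le\exp(B|q|m^2/N),\qquad|q|\le2.\tag{3.6}$$
Since $|\partial S|\le N|S|$, the conditional expectation of $Y_\pm^q$ is at most $e^{B|q||S|}$. Take $q=1/(2B)$. By (3.5) and Cauchy–Schwarz,
$$\mathbb E[e^{\pm qh};\,2\notin S]\le\mathbb Ee^{|S|/2}\le C.$$
Markov's inequality finishes the proof. ∎

### 3.3 Truncation and Variance

By (3.3), the expected number of violated edges with $|K_e|\ge x$ is at most
$$N^2\,\mathbb P(|K|\ge x)\,\mathbb E\min(1,e^{2|h|-2x}).\tag{3.7}$$

**Lemma 3.2.** Let $K$ be of type $\mu$. There is $C$ such that w.h.p. no edge with $|K_e|\ge C\ln N$ is violated. Moreover, both $F(K)-F(K^T)$ and the total variation distance between the two Gibbs measures tend to zero in probability.

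*Proof.* The last factor in (3.7) is at most $e^{-x}+\mathbb P(|h|>x/2)$. By Lemma 3.1, this is $O(1/N)$ for $x=C\ln N$ with $C$ large. Since $N\mathbb P(|K|\ge x)\to0$, the first claim follows.

That claim applies to $K^T$ as well. Thus both Gibbs measures give mass $1-o_{\mathbb P}(1)$ to the configurations that satisfy all edges with $|K_e|\ge T$. On this set the two energies differ by the constant $\sum_e(|K_e|-T)_+$. This constant is within $N^2e^{-2T}$ of $\sum_e(\ln\cosh K_e-\ln\cosh K_e^T)$, which gives the other two claims. ∎

Now let $K$ be admissible with $|K|\le T$, and put $\tilde h=\min(|h|,T)$. Lemma 3.1 gives
$$\mathbb E\tilde h^4\le C,\qquad\min(x^2,h^2)\le\min(x^2,1)(1+\tilde h^2)\quad\text{for }|x|\le T.\tag{3.8}$$
By the Efron–Stein inequality, (3.1) and (3.2),
$$\operatorname{Var}F(K)\le2N^2\,\mathbb E\min(K_{12}^2,\tilde h^2)\le CN.\tag{3.9}$$
If $P_0,P_1$ are two such laws and the entries of $K$ have law $(1-t)P_0+tP_1$, then (3.1) also gives
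$$\frac d{dt}\mathbb EF(K)=\binom N2\int\mathbb E\bar\psi(x,h)\,(P_1-P_0)(dx).\tag{3.10}$$

## 4 Establishing the Limiting Free Energy and Overlaps

### 4.1 Concavity in the Reciprocal Density

Let $\mathcal M$ consist of the measures $\mu_1/w$, where $w$ is even, continuous, and bounded away from $0$ and $\infty$. Every $\mu\in\mathcal M$ is the type of some sequence: restrict $\mu/N$ to $\{|x|>\delta_N\}$, for suitable $\delta_N\to0$, and put the remaining mass at $0$.

**Proposition 4.1.** There is $\mathcal P:\mathcal M\to(-\infty,0]$ such that, for every sequence of type $\mu\in\mathcal M$,
$$\mathbb EF(K^T)/N\to\mathcal P(\mu),\qquad F(K)/N\to\mathcal P(\mu)\ \text{ in probability}.$$
The map $w\mapsto\mathcal P(\mu/w)$ is nondecreasing and midpoint concave.

*Proof.* For a finite symmetric measure $\nu$ with compact support, let
$$f_N(\nu)=\mathbb E\ln\Big(2^{-N}\sum_\sigma\prod_a(1+\sigma_{i_a}\sigma_{j_a}\tanh x_a)\Big).$$
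Here $(x_a)$ is a Poisson process of intensity $N\nu/2$, and the indices are independent and uniform in $[N]$. Adding one factor with coupling $\pm x$ changes this expectation by
$$-\sum_{k\ge1}\frac{\tanh^{2k}x}{2k}\,\mathbb E\langle R_{2k}^2\rangle\le0.\tag{4.1}$$
Thus $f_N\le0$, and $f_N$ decreases as $\nu$ increases.

Suppose $N=N_1+N_2$ and $Nw=N_1w_1+N_2w_2$. We claim that
$$f_N(\nu/w)\ge f_{N_1}(\nu/w_1)+f_{N_2}(\nu/w_2).\tag{4.2}$$
Take $t$ times the Poisson intensity of the large system, together with $1-t$ times those of the two blocks. Let $R'_{2k},R''_{2k}$ be the overlaps in the blocks. By (4.1), the derivative in $t$ is
$$\sum_{k\ge1}\int\frac{\tanh^{2k}x}{4k}\,\mathbb E\Big\langle\frac{N_1(R'_{2k})^2}{w_1(x)}+\frac{N_2(R''_{2k})^2}{w_2(x)}-\frac{NR_{2k}^2}{w(x)}\Big\rangle\,\nu(dx).$$
Since $NR_{2k}=N_1R'_{2k}+N_2R''_{2k}$, the bracket is nonnegative by Cauchy–Schwarz. This proves (4.2). Taking all weights equal to $1$ shows that $\mathcal P(\nu)=\lim f_N(\nu)/N$ exists. Taking $N_1=N_2$ gives midpoint concavity.

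Let $K$ be of type $\mu$. Let $\mu^\varepsilon$ be the restriction of $\mu$ to $\{\varepsilon\le|x|\le1/\varepsilon\}$, and obtain $K^{(\varepsilon)}$ by setting the couplings outside this set to zero.

The Poisson model for $\mu^\varepsilon$ has intensity $\mu^\varepsilon/N$ on each pair, and $O(1)$ loops and multiple edges in expectation. Weak convergence lets us couple it to $K^{(\varepsilon)}$ so that the couplings differ by $o(N)$ in expected $\ell^1$ norm. Since $F$ is $2$-Lipschitz in each coupling, $\mathbb EF(K^{(\varepsilon)})/N\to\mathcal P(\mu^\varepsilon)$.

By (3.2), (3.8) and (3.10),
$$\limsup_{N\to\infty}\frac{|\mathbb EF(K^T)-\mathbb EF(K^{(\varepsilon)})|}N\le C\int\min(x^2,1)\,d(\mu-\mu^\varepsilon),$$
with $C$ independent of $\varepsilon$. Hence $\mathbb EF(K^T)/N$ converges to the finite limit $\mathcal P(\mu)=\lim_{\varepsilon\downarrow0}\mathcal P(\mu^\varepsilon)$. Monotonicity and concavity pass to this limit. Convergence in probability follows from (3.9) and Lemma 3.2. ∎

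In particular, $v\mapsto\mathcal P(\mu/v)$ is monotone and midpoint concave on $(0,\infty)$. It is therefore concave and locally Lipschitz. We set $\Phi(\beta)=\mathcal P(\mu_\beta)$.

### 4.2 Convergence of the Effective Coupling

**Proposition 4.2.** There is a variable $h_\beta$ such that $h\xrightarrow{d}h_\beta$ for every sequence of type $\mu_\beta$. Its law is weakly continuous in $\beta$.

*Proof.* Write $\mu=\mu_\beta$. Let $\phi$ be smooth and odd, with compact support in $\mathbb R\setminus\{0\}$. For small $|s|$, the map $x\mapsto x+s\phi(x)$ sends $\mu$ to $\mu/w_s$. Here $w_s(x)$ is smooth in $(s,x)$, $w_0=1$, and $w_s=1$ outside a fixed compact set. Thus $(w_s+w_{-s})/2\le1+Cs^2$, and Proposition 4.1 gives
$$\mathcal P(\mu/w_s)+\mathcal P(\mu/w_{-s})\le2\mathcal P\big(\mu/(1+Cs^2)\big)\le2\mathcal P(\mu)+C's^2.\tag{4.3}$$

Consider the convex functions
$$g_N(s)=N^{-1}\,\mathbb E\big[\ln Z(K+s\phi(K))-\ln Z(K)\big].$$
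The bracket is bounded by a constant times the number of couplings in the support of $\phi$. After division by $N$ it is therefore bounded in $L^2$. By Proposition 4.1,
$$g_N(s)\to g(s)=\mathcal P(\mu/w_s)-\mathcal P(\mu)+\frac12\int\big[\ln\cosh(x+s\phi(x))-\ln\cosh x\big]\,d\mu.$$
The function $g$ is convex, $g(0)=0$, and $g(s)+g(-s)=O(s^2)$ by (4.3). Hence $g$ is differentiable at $0$, and
$$g_N'(0)=\frac{N-1}2\,\mathbb E\big[\phi(K_{12})\tanh(K_{12}+h)\big]\to g'(0).$$

By Lemma 3.1, $h$ is tight. Every subsequential limit $h_*$ satisfies
$$\tfrac12\int\phi(x)\,\mathbb E\tanh(x+h_*)\,\mu(dx)=g'(0)$$
for all $\phi$. This determines the odd continuous function $x\mapsto\mathbb E\tanh(x+h_*)$. Now $\frac12(1+\mathbb E\tanh(x+h_*))$ is the distribution function of $\xi-h_*$, where $\xi$ is an independent logistic variable. The characteristic function of $\xi$ never vanishes, so the law of $h_*$ is determined.

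Finally, let $\beta_j\to\beta$. Choose increasing sizes $N_j$ so that the effective coupling for $\beta_jJ$ at size $N_j$ is within Lévy distance $1/j$ of $h_{\beta_j}$. These arrays form a subsequence of a sequence of type $\mu_\beta$. Therefore $h_{\beta_j}\xrightarrow{d}h_\beta$. ∎

### 4.3 Proof of Theorem 2.2

Write $u=\beta^\alpha$, so that $\mu_\beta=u\mu_1$. Apply (3.10) to truncated arrays of types $u_0\mu_1$ and $u_1\mu_1$. Their mixture is of type $((1-t)u_0+tu_1)\mu_1$. Proposition 4.2 and the uniform integrability in (3.8) give
$$\mathcal P(u_1\mu_1)-\mathcal P(u_0\mu_1)=\frac12\int_{u_0}^{u_1}\!\int\mathbb E\bar\psi(x,h_{u^{1/\alpha}})\,\mu_1(dx)\,du.$$
The inner integral is continuous in $u$, by Proposition 4.2 and the locally uniform exponential tails of $h_\beta$. This proves continuous differentiability and (2.2).

Let $\lambda_N=N\mathbb E\tanh^2K$, which tends to $\lambda=(\beta/\beta_\alpha)^\alpha$. Let $\zeta$ be the mean of $N$ independent fair signs. As in [3], we have $\mathbb Ee^F=1$, and the inequality $1+y\le e^y$ gives, for any set $I$,
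$$\mathbb E\big[e^{2F}\langle\mathbf 1_{\{R_2\in I\}}\rangle\big]\le\mathbb E\big[e^{\lambda_NN\zeta^2/2};\,\zeta\in I\big].\tag{4.4}$$
If $\lambda<1$, the right side is at most $(1-\lambda_N)^{-1/2}$ for large $N$. The Paley–Zygmund inequality then gives $\Phi(\beta)=0$. Continuity extends this to $\lambda=1$.

If $\lambda>1$, choose $\nu=\mu_\beta^\varepsilon$ with $\lambda'=\int\tanh^2x\,d\nu>1$. Following [7], interpolate between the Poisson model and independent spins. Use the measure $t\nu$ and independent Gaussian fields of variance $(1-t)\lambda'q$, where $q>0$. By (4.1) and Gaussian integration by parts, the derivative of the free energy per site is at most
$$-\tfrac{\lambda'}4\mathbb E\langle R_2^2\rangle-\tfrac{\lambda'q}2\big(1-\mathbb E\langle R_2\rangle\big)\le\tfrac{\lambda'q^2}4-\tfrac{\lambda'q}2.$$
With $z$ standard Gaussian, it follows that
$$\Phi(\beta)\le\mathcal P(\nu)\le\mathbb E\ln\cosh(z\sqrt{\lambda'q})-\tfrac{\lambda'q}2+\tfrac{\lambda'q^2}4=-\tfrac{\lambda'(\lambda'-1)}4q^2+O(q^3).$$
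This is negative for small $q$.

Since $\Phi$ is concave in $\beta^{-\alpha}$, its derivative vanishes exactly where it attains its maximum $0$. By (2.2), the derivative vanishes exactly when $h_\beta=0$ a.s. This proves the equivalences.

For (2.3), observe that
$$\mathbb E\langle R_{2k}^2\rangle=\mathbb E\tanh^{2k}(\beta J_{12}+h)+O(1/N),$$
and $J_{12}\to0$ in probability. Also, $\langle Q_\tau\rangle$ is the average of $\tanh^2(\beta J_e+h_e)$ over the edges with $|J_e|\ge\tau$. The number of these edges, divided by $N$, tends to $\tau^{-\alpha}/2$ in $L^2$. Both limits now follow from Proposition 4.2. ∎

## 5 Establishing the Fluctuation of the Free Energy

### 5.1 Proof of Theorem 2.1(a) and (b)

Let $K=(\beta J)^T$. By Lemma 3.2, $F_N-F(K)\to0$ in probability, so (3.9) gives the tightness in (a).

By [3, Theorem 4.1], for all $0<\alpha<2$ and $\beta>0$,
$$b_N^{-1}\Big(\sum_e\ln\cosh(\beta J_e)-d_N\Big)\xrightarrow{d}\beta Y_\alpha.$$
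Since $\sqrt N=o(b_N)$, part (a) follows from (2.1).

If $\beta\le\beta_\alpha$, then $\mathbb E\tilde h^2\to0$ by Theorem 2.2, Proposition 4.2 and (3.8). For $0<\delta<1$, (3.9) gives
$$N^{-1}\operatorname{Var}F(K)\le2N\,\mathbb E[K^2;|K|\le\delta]+2N\,\mathbb P(|K|>\delta)\,\mathbb E\tilde h^2.$$
Letting $N\to\infty$ and then $\delta\to0$ proves the first claim of (b).

Let $\beta>\beta_\alpha$. Put $I=\{x:1\le|x|\le2\}$, and let $U$ count the edges with $K_e\in I$. By (3.1),
$$\operatorname{Cov}(F(K),U)=\binom N2\Big(\mathbb E[\bar\psi(K_{12},h);K_{12}\in I]-\mathbb P(K_{12}\in I)\,\mathbb E\bar\psi(K_{12},h)\Big).$$
The subtracted product is $O(N^{-2})$. Since $h_\beta$ is not a.s. zero,
$$\frac1N\operatorname{Cov}(F(K),U)\to\frac12\int_I\mathbb E\bar\psi(x,h_\beta)\,\mu_\beta(dx)<0.\tag{5.1}$$

Suppose that $(F(K)-c_N)/\sqrt N\to0$ in probability along a subsequence, for some constants $c_N$. By (3.9), this subsequence is bounded in $L^2$, so it tends to zero in $L^{4/3}$. The variable $(U-\mathbb EU)/\sqrt N$ is bounded in $L^4$. Hölder's inequality then contradicts (5.1). ∎

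### 5.2 Proof of Theorem 2.1(c)

Only an error $o(b_N)$ is needed here, and a cruder argument suffices. Put
$$D(J)=\sum_e|J_e|-\max_\sigma\sum_eJ_e\sigma_e=2\min_\sigma\sum_{e\text{ violated}}|J_e|.$$
After centering, $b_N^{-1}\sum_e|J_e|\xrightarrow{d}Y_\alpha$ by the classical stable limit theorem [5, Theorem 3.8.2]. It remains to show that $D(J)$ is within $o_{\mathbb P}(b_N)$ of a deterministic sequence.

Fix $\varepsilon>0$ and let $J'=J\mathbf 1_{\{|J|\le\varepsilon b_N\}}$. Karamata's theorem gives $N^2\mathbb E(J')^2\le C\varepsilon^{2-\alpha}b_N^2$ for large $N$. By Efron–Stein,
$$\operatorname{Var}D(J')\le C\varepsilon^{2-\alpha}b_N^2.$$
Splitting at $\eta b_N$ for $\eta<\varepsilon$ and using Cauchy–Schwarz, we also get
$$N\mathbb E|J'|\le\big(C\eta^{1-\alpha/2}+o(1)\big)b_N.$$
Hence $N\mathbb E|J'|=o(b_N)$.

There are $O_{\mathbb P}(1)$ edges with $|J_e|>\varepsilon b_N$, and w.h.p. they are disjoint. Start from a minimizer for $J'$, and flip one end $v$ of each such edge that is violated. Each flip costs at most $2\sum_j|J'_{vj}|=o_{\mathbb P}(b_N)$. Thus $0\le D(J)-D(J')=o_{\mathbb P}(b_N)$. Since $\varepsilon$ is arbitrary, the proof is complete. ∎

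## 6 Establishing the Edge Alignments

### 6.1 The Upper Bound in Theorem 2.3(a)

The bound $W_N\le C\ln N$ is part of Lemma 3.2.

For $\alpha<1$, define $S$ in the proof of Lemma 3.1 using the edges with $|J_e|>e^{3/\alpha}$. On $\{2\notin S\}$, (3.5) gives $|h|\le\beta\sum_{e\in\partial S}|J_e|$. Since $N\mathbb E[|J|;|J|\le e^{3/\alpha}]\le C(\alpha)$ for large $N$, there is $c=c(\alpha)>0$ with
$$\mathbb E\Big[\exp\Big(c\sum_{e\in\partial S}|J_e|\Big)\,\Big|\,S\Big]\le e^{|S|/2}.$$
Hence $\mathbb P(|h|>x)\le Ce^{-cx/\beta}+C/N$. It follows that (3.7) tends to zero at $x=C(\alpha)\max(1,\beta)\ln N$, as required. ∎

### 6.2 The Thermal Lower Bound

Let $K=\beta J$ and $x=(\frac12-2\varepsilon)\ln N$, with $\varepsilon>0$ small. We show that w.h.p. some edge with $|K_e|\ge x$ is violated.

The graph of edges with $|K_e|>L$ is an Erdős–Rényi graph whose mean degree has a positive limit. It therefore has a linear number of isolated edges w.h.p. By (3.4), w.h.p. $N^{1-o(1)}$ of these satisfy $x\le|K_e|\le(1+\varepsilon)x$. Call the smaller endpoint of each such edge a *candidate*.

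For a candidate $v$, put
$$\ell_v(\sigma)=\sum_{j:|K_{vj}|\le L}K_{vj}\sigma_v\sigma_j,$$
and let $\langle\cdot\rangle'$ be the Gibbs average without these couplings. By Jensen's inequality,
$$\langle e^{\ell_v}\rangle=\langle e^{2\ell_v}\rangle'/\langle e^{\ell_v}\rangle'\le\langle e^{2\ell_v}\rangle'\langle e^{-\ell_v}\rangle'.$$
Given the heavy edges and their couplings, the right side has mean at most $(\mathbb E[\cosh3K\mid|K|\le L])^N\le C$.

Call a candidate *free* in $\sigma$ if $\ell_v(\sigma)\le\varepsilon x$. The expected fraction of candidates that are not free is at most $Ce^{-\varepsilon x}$. So w.h.p. there are at least $N^{1-\varepsilon}$ free candidates.

Let $\mathcal A$ be the set of configurations that have this many free candidates and violate no edge with $|K_e|\ge x$. Flipping a free candidate in $\sigma\in\mathcal A$ multiplies its Gibbs weight by at least $e^{-2(1+2\varepsilon)x}\ge N^{-1+2\varepsilon}$. The new configuration violates exactly one edge with $|K_e|\ge x$, and this edge determines $v$ and $\sigma$. Consequently,
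$$1\ge N^{1-\varepsilon}N^{-1+2\varepsilon}G_N(\mathcal A).$$
Thus $G_N(\mathcal A)\le N^{-\varepsilon}$, which proves the bound. ∎

### 6.3 Proof of Theorem 2.3(b)

By Lemma 3.2, we may work with $K=(\beta J)^T$. We will construct an event $\Omega$ such that
$$\mathbb P(\Omega^c)\le C/N,\qquad\mathbb E[e^{2|h|};\Omega]\le C.\tag{6.1}$$
Then (3.7) tends to zero at $x=\frac12\ln N$. Together with Section 6.2, this proves (b).

Fix $A,L,B$ that are valid for all $\beta\le2\beta_\alpha$, and choose $\delta>0$ with $6B\sqrt\delta\le1/2$. By Theorem 2.2, there is $\beta_*\in(\beta_\alpha,2\beta_\alpha)$ such that
$$(\beta_*/\beta_\alpha)^\alpha<1+\delta^2/12,\qquad\Phi(\beta_*)>-\delta^4/200.$$
Let $\beta<\beta_*$. The Chernoff bound $\mathbb P(\zeta=r)\le e^{-N(r^2/2+r^4/12)}$ and (4.4) give
$$\mathbb E\big[e^{2F}\langle\mathbf 1_{\{|R_2|>\delta\}}\rangle\big]\le(N+1)e^{-N\delta^4/24}.$$
By (3.9) and Chebyshev's inequality, $F\ge-N\delta^4/100$ with probability $1-O(1/N)$. Hence, with probability $1-O(1/N)$,
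$$\langle\mathbf 1_{\{|R_2|>\delta\}}\rangle\le e^{-N\delta^4/75}.\tag{6.2}$$

Take $S$ and $\partial S$ from Lemma 3.1, where the coupling on $\{1,2\}$ is treated as zero. Let $\Omega$ be the event that (6.2) holds and
$$2\notin S,\qquad|S|\le T,\qquad\sum_{e\in\partial S}|K_e|\le N^{3/4}.$$
Given $S$ with $|S|\le T$, the last sum has mean $O(T\sqrt N)$ and variance $O(T)$. Thus $\mathbb P(\Omega^c)\le C/N$.

Condition as in Lemma 3.1, and let $p=|\partial S|$. Insert the factors of $Y_+$ in an independent, uniformly random order. Let $Y_s$ and $\langle\cdot\rangle_s$ be the partial product average and the Gibbs average after $s$ insertions.

Under the Gibbs measure without $\partial S$, the event $\{\sigma_1=\sigma_2=1\}$ has probability $1/4$. So on $\Omega$, each $\langle\cdot\rangle_s$ has density at most $4\exp(4N^{3/4}+2T)$ with respect to $\langle\cdot\rangle$. Writing $R_S$ and $R_{S^c}$ for the two-replica overlaps on these sets, (6.2) gives, for large $N$,
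$$\frac1p\sum_{e\in\partial S}\langle\sigma_e\rangle_s^2=\langle R_SR_{S^c}\rangle_s\le\langle|R_{S^c}|\rangle_s\le2\delta\quad\text{on }\Omega.$$

Let $\bar m_s$ be the average of $\langle\sigma_e\rangle_s^2$ over the $p-s$ edges not yet inserted. On $\Omega$,
$$\sum_{s<p}\bar m_s\le\sum_{j=1}^p\min\Big(1,\frac{2\delta p}j\Big)\le3\sqrt\delta\,p.$$
By (3.6), for $q=\pm2$ the process
$$Y_s^q\exp\Big(-\frac{2B}N\sum_{s'<s}\bar m_{s'}\Big)$$
is a supermartingale starting at $1$. The conditional expectation of $Y_+^{\pm2}\mathbf 1_\Omega$ is therefore at most $e^{6B\sqrt\delta|S|}\le e^{|S|/2}$. The same argument applies to $Y_-$. Now (3.5) and Cauchy–Schwarz give (6.1). ∎

### 6.4 The Lower Bound Uniform in the Temperature

It remains to prove $W_N\ge c(\alpha)\ln N$. By Section 6.2, we may assume $\beta\ge\beta_0(\alpha)$, with $\beta_0$ large. In this subsection $c_1,C_1,C$ depend only on $\alpha$, while the size required of $N$ may also depend on $\beta$.

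Let $x=c\beta\ln N$, with $c$ to be chosen. For $t\in[0,1]$, obtain $K^{[t]}$ from $(\beta J)^T$ by increasing by $t$ every magnitude that lies in $[x,2x]$. These arrays are admissible and bounded by $T$.

**Proposition 6.1.** There are $c_1,C_1>0$, independent of $c$, with the following property. If $n=2^d-1\le\ln N$ and $n\to\infty$, then for large $N$ every array $K=K^{[t]}$ satisfies
$$\mathbb P(|h|\ge c_1\beta n)\ge e^{-C_1n}.$$

The proof attaches heavy trees to sites $1$ and $2$. Their signs are chosen so that one value of $\sigma_1\sigma_2$ imposes a typical spin pattern on the trees, while the other imposes a random pattern.

*Proof.* **Step 1: a random pattern is expensive.** Fix $\varepsilon=\varepsilon(\alpha)<1$ with $\varepsilon^{-\alpha}-(2\varepsilon)^{-\alpha}\ge100$. W.h.p. at least $40N$ edges have $\varepsilon<|J_e|\le2\varepsilon$, and their signs are independent and fair. By Hoeffding's inequality and a union bound over $2^N$ configurations, w.h.p. every configuration violates at least a third of them.

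Add to $K$ any further couplings that are independent of $K$ and whose joint law is invariant under permutations of the sites. Let $h'$ be the effective coupling of a pair $e$ in the enlarged system, with only $K_e$ removed. By exchangeability and (3.3), averaged over the sign of $K_e$,
$$\tfrac13-o(1)\le\tfrac12\,\mathbb P(|h'|\ge\beta\varepsilon/2)+e^{-\beta\varepsilon}.$$
Since $K_e\to0$ in probability, for $\beta\ge\beta_0$ and large $N$ the enlarged system satisfies
$$\mathbb P\big(|\langle\sigma_e\rangle|\ge\tanh(\beta\varepsilon/4)\big)\ge\tfrac12.\tag{6.3}$$
This holds uniformly in the added couplings.

Let $v_1,\dots,v_n$ be uniform sites and $s_1,\dots,s_n$ fair signs, all independent of each other and of $K$. With $k=(n-1)/2$, set
$$\Psi=\ln\Big\langle\exp\Big(-2\beta\sum_{b\le k}\mathbf 1\{\sigma_{v_{2b-1}}\sigma_{v_{2b}}\ne s_{2b-1}s_{2b}\}\Big)\Big\rangle\in[-2\beta k,0].$$
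Insert the $k$ terms one at a time. Each adds a coupling $\pm\beta$ on a random pair and changes the logarithm by at most $\ln(1\pm m\tanh\beta)$, where $m$ is the current correlation of that pair. By (6.3), the mean change is at most
$$\tfrac14\ln\big(1-\tanh^4(\beta\varepsilon/4)\big)\le-\beta\varepsilon/10$$
for $\beta\ge\beta_0$. Therefore
$$\mathbb P(\Psi\le-k\beta\varepsilon/20)\ge\varepsilon/40.\tag{6.4}$$

**Step 2: planting two trees.** Take two complete binary trees with $n$ vertices each. Join the top of the first to site $1$ and the top of the second to site $2$, and regard these two sites as roots. For each of the $2n$ edges $f$, let $n_f$ be the number of vertices that $f$ separates from its root. Then $\sum_f\ln n_f\le Cn$.

Put $\ell=4^{1/\alpha}$. Let $\mathcal N$ count the injections $\iota$ of the non-root vertices into $[N]\setminus\{1,2\}$ such that $|K_{\iota f}|\ge\beta\ell n_f$ for all $f$. By (3.4),
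$$\mathbb E\mathcal N\ge e^{-Cn}.\tag{6.5}$$
Let $\mathbb Q$ be the law with density $\mathcal N/\mathbb E\mathcal N$ with respect to $\mathbb P$. To sample from $\mathbb Q$, draw $K$ and a uniform injection $\iota$. Then overwrite each $K_{\iota f}$ by an independent coupling $K'_f$, drawn from the same law conditioned on $|K'_f|\ge\beta\ell n_f$.

Generate $\iota$ from independent uniform sites $v_a,w_a$ and fair signs $\eta_a$, for $a\le n$. The $a$-th vertices of the two trees are sent to $(v_a,w_a)$ if $\eta_a=1$, and to $(w_a,v_a)$ otherwise. Collisions have probability $O(n^2/N)$ and may be ignored. Let $V$ consist of these $2n$ sites and the two roots.

Let $G$ and $\langle\cdot\rangle$ refer to the array before overwriting, and draw $\rho$ from $G$ independently of $v,w,\eta$. With conditional probability exactly $4^{-n}$, the signs of the $K'_f$ are such that $\rho$ satisfies all planted edges. Condition on this event. Doing so does not change the law of $(K,\rho,v,w,\eta)$.

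W.h.p. the overwritten couplings and $K_{12}$ have total magnitude at most $1$. In that case the effective coupling of the planted array satisfies $2|h|\ge\ln(Z_+/Z_-)-2$, where
$$Z_\pm=\Big\langle\mathbf 1\{\sigma_1\sigma_2=\pm\rho_1\rho_2\}\exp\Big(-2\sum_{f\text{ violated}}|K'_f|\Big)\Big\rangle.$$
We have $Z_+\ge G(\sigma|_V=\rho|_V)$. There are $2^{2n+2}$ patterns on $V$, so $Z_+\ge8^{-n}$ with probability at least $1-2^{2-n}$.

To bound $Z_-$, put $\omega_i=\sigma_i\rho_i$. A tree vertex at which $\omega$ differs from its value at the root lies below a violated edge. When $\omega_2=-\omega_1$, the root of $v_a$ has value $\eta_a\omega_1$. With $s_a=\eta_a\rho_{v_a}$, we obtain
$$\sum_{f\text{ violated}}|K'_f|\ge\beta\,\#\{a:\sigma_{v_a}\ne s_a\omega_1\}\ge\beta\,\#\{b\le k:\sigma_{v_{2b-1}}\sigma_{v_{2b}}\ne s_{2b-1}s_{2b}\}.$$
The $s_a$ are independent fair signs, independent of $(K,v)$. Hence $Z_-\le e^\Psi$, and (6.4) applies. For $\beta\ge\beta_0$, with conditional probability at least $\varepsilon/40-o(1)$,
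$$2|h|\ge k\beta\varepsilon/20-n\ln8-2\ge2c_1\beta n,\qquad c_1=\varepsilon/200.$$

**Step 3: returning to $\mathbb P$.** Before overwriting, the graph $\{e:|K_e|\ge\beta\ell\}$ has mean degree at most $1/2$. Counting self-avoiding paths shows that the component of a given site has at most $\sum_{j\ge1}2^{-j}=1$ edge in expectation.

After overwriting, the components of the two roots therefore contain at most $5n$ edges in expectation. They contain at most $500n/\varepsilon$ edges with probability at least $1-\varepsilon/100$. The edge set of an injection determines it up to at most $2^n$ automorphisms, so on this event $\mathcal N\le e^{Cn}$. Consequently,
$$\mathbb Q\big(|h|\ge c_1\beta n,\ \mathcal N\le e^{Cn}\big)\ge4^{-n}\varepsilon/100.$$
On this event $d\mathbb Q/d\mathbb P\le e^{Cn}/\mathbb E\mathcal N$. Together with (6.5), this proves the proposition. ∎

*Completion of the proof of Theorem 2.3(a).* Assume $C_1\ge1$, and choose $n=2^d-1$ between $\ln N/(16C_1)$ and $\ln N/(5C_1)$. Take $c=c_1/(50C_1)$, so that $2x+1\le c_1\beta n$ for large $N$.

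Let $I$ be the set of edges with $\beta|J_e|\in[x,2x]$, and let $D_I(\sigma)$ count the violated edges in $I$. Suppose $e\in I$ and $|h_e|\ge c_1\beta n$. With probability $1/2$, the signs of $h_e$ and $J_e$ are opposite, and then (3.3) is at least $1/2$. By Proposition 6.1 and (3.4), uniformly in $t\in[0,1]$,
$$\mathbb E\langle D_I\rangle_{K^{[t]}}\ge N^{4/5-o(1)}.$$
Consider
$$\Lambda=\ln\langle e^{-2D_I}\rangle_{K^{[0]}}=\ln Z(K^{[1]})-\ln Z(K^{[0]})-|I|=-2\int_0^1\langle D_I\rangle_{K^{[t]}}\,dt.$$
Then $\mathbb E\Lambda\le-N^{4/5-o(1)}$.

On the other hand, $\Lambda$ equals $F(K^{[1]})-F(K^{[0]})$ plus a sum of independent bounded terms that vanish outside $I$. Thus $\operatorname{Var}\Lambda=O(N)$ by (3.9), and $\Lambda\to-\infty$ in probability.

The Gibbs probability of $\{D_I=0\}$ is at most $e^\Lambda$. By Lemma 3.2, a sample from $G_N$ therefore violates an edge of $I$ w.h.p. This gives $W_N\ge c\ln N$. ∎
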